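\documentclass[aps,preprint,showpacs,nofootinbib,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Can $Z_c(3900)$ be a molecular state formed by attraction alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A light-front calculation gave a molecular $Z_c(3900)$ a $D\bar D^*$ width
below 0.1 MeV. We replace such estimates by sharp bounds that contain no
cutoff or coupling constant. They apply to coupled $D\bar D^*$ and
$D^*\bar D^*$ channels in $S$ and $D$ waves, with attractive static forces
that respect heavy-quark spin symmetry and bind no state below threshold.
For forces of any range we bound the $K$ matrix by the scattering length.
For ranges up to 1 fm, a lowest $K$-matrix pole at 3899 MeV must have a
$D\bar D^*$ width of at least 209 MeV. We also prove that the effective range
obeys $r_0\ge-(2\mu\Delta)^{-1/2}=-0.38$ fm, where $\mu$ is the reduced mass
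and $\Delta$ the splitting of the thresholds. This remains true with a tensor
force of fixed sign and arbitrary strength, and it extends Smorodinsky's
single-channel theorem. The latest joint fit to BESIII and lattice data has
$r_0=-1.34\pm0.17$ fm, so no molecule of this class reproduces its amplitude.
A virtual state is not excluded.
\end{abstract}

\pacs{14.40.Rt, 12.39.Pn, 03.65.Nk}
\maketitle

\section{Introduction}

In 2013 BESIII and Belle found the charged structure $Z_c(3900)$ in
$e^+e^-\to J/\psi\pi^+\pi^-$ \cite{disc}. It lies just above the $D\bar D^*$
threshold, has $J^P=1^+$ \cite{BES17}, and decays mainly to $D\bar D^*$
\cite{BES14}. Whether it is a molecule of these two mesons is still debated.
Ke, Wei and Li \cite{Ke} addressed the question by assigning it a Gaussian
molecular wave function and a mass of 3899 MeV. They obtained
$\Gamma(D\bar D^*)=0.024$--$0.055$ MeV and tentatively rejected the molecular
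picture. Such results depend on the vertex function and the cutoff, so a
disagreement with experiment tests only the particular model.

Later work has concentrated on the scattering amplitude. Some analyses allow
or favor a virtual state \cite{Alba,He}. Chen, Du and Guo find a resonance
\cite{CDG23,CDG26}. Their joint fit to BESIII and lattice data gives an
effective range $r_0=-1.34\pm0.17$ fm, and the estimator of
Ref.~\cite{Matu} then gives a compositeness near $0.5$. This estimator does
not decide whether forces between the mesons could produce the amplitude.

A rigorous criterion exists for a single channel. Smorodinsky showed that a
purely attractive potential with a shallow level has $r_0>0$ \cite{Smo}. The
sign of $r_0$ was used as a test of hadron structure in
Refs.~\cite{Hyodo,Espo}, and Germani has recently allowed for a repulsive core
\cite{Germani}. However, Baru {\it et al.} \cite{Baru} pointed out that the
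theorem fails for coupled channels. In their zero-range amplitude a closed
channel at energy $\Delta$ adds
\begin{equation}\label{baru}
 -\frac{g_c^2}{g_o^2}\,\frac1{\sqrt{2\mu\Delta}}
\end{equation}
to $r_0$, where $g_o$ and $g_c$ are the couplings to the open and closed
channels. They also noted that tensor forces may create a barrier, and left
that effect for later study. A sizeable negative $r_0$ is therefore currently
regarded as inconclusive \cite{Hanhart}. Specific coupled-channel models have
been solved, most recently a delta-shell model of $X(3872)$ \cite{shell}, but
we know of no lower bound valid for a whole class of such forces.

In this work we derive sharp bounds on the $D\bar D^*$ width, the $K$ matrix
and the effective range, with both the closed channel and the tensor force
included. We use the spin decomposition of Bondar {\it et al.} \cite{Bondar}
and the body-fixed basis of the Born--Oppenheimer approach \cite{BO}. In this
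basis the potential is diagonal, and every entry of the threshold Green
function turns out to be positive. The Born series can then be compared term
by term with its value at threshold, an idea that is classical for one
channel \cite{Born}. The new ingredients are a kernel inequality for split
thresholds and an estimate of the $D$-wave norm.

Section II defines the Hamiltonian and bounds the $K$ matrix and the width.
Section III treats strong tensor forces. Section IV compares the bounds with
published amplitudes, and Sec.~V discusses their scope. Two technical steps
are given in the appendices.

\section{The decay $Z_c(3900)\to D\bar D^*$ for a $1^+$ molecular state}

\subsection{The Hamiltonian}

For $I^G(J^P)=1^+(1^+)$ the open channel is
$|o\ra=(D\bar D^*+D^*\bar D)/\sqrt2$ and the closed one is
$|c\ra=D^*\bar D^*$. Each has a $^3S_1$ and a $^3D_1$ wave. With suitable
phases, the states $|\pm\ra=(|o\ra\pm|c\ra)/\sqrt2$ carry light-quark spin 1
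and 0, respectively \cite{Bondar}. We write $P_o,P_c,P_\pm$ for the
projectors on these states and $\Pi_S,\Pi_D$ for those on the two waves.

We use a common reduced mass $\mu$. For an energy $0\le E\le\Delta$ above the
$D\bar D^*$ threshold let
\begin{equation}
 k^2=2\mu E,\qquad \kappa_0^2=2\mu\Delta,\qquad
 \kappa=\sqrt{\kappa_0^2-k^2},\qquad d=\kappa_0-\kappa .
\end{equation}
For a static local force that does not depend on the heavy-quark spins, the
radial equation is $H\chi=k^2\chi$ with
\begin{equation}\label{H}
 H=-\partial_r^2+\frac{6\Pi_D}{r^2}+\kappa_0^2P_c+U,\qquad
 U=(U_1+U_TS_{12})P_++U_0P_- .
\end{equation}
In the $(S,D)$ basis
$S_{12}=\left(\begin{smallmatrix}0&\sqrt8\\ \sqrt8&-2\end{smallmatrix}\right)$.
The real functions $U_0,U_1,U_T$ are bounded, decay exponentially and do not
all vanish. Their shapes are arbitrary. The states
\begin{equation}
 |\Sigma\ra=\frac{|S\ra-\sqrt2|D\ra}{\sqrt3},\qquad
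 |\Pi\ra=\frac{\sqrt2|S\ra+|D\ra}{\sqrt3}
\end{equation}
have $S_{12}=-4$ and $2$. Hence $U$ is diagonal in the body-fixed basis
$|\pm\ra\otimes|\Sigma,\Pi\ra$.

We shall use the following conditions.
\begin{itemize}
\item[(N)] No state lies at or below threshold. That is, $H\ge0$, and
$H\chi=0$ has no nonzero bounded solution with $\chi(0)=0$.
\item[(A)] The force is attractive: $U_0\le0$, $U_1-4U_T\le0$ and
$U_1+2U_T\le0$.
\item[(B)] The central forces are attractive, $U_0,U_1\le0$, and $U_T$ does
not change sign. Its size is unrestricted.
\end{itemize}
Condition (N) is appropriate if $Z_c(3900)$ lies above threshold and is the
lightest state of its kind. In this section we assume (N) and (A).

We work with the $K$ matrix, because the channels $J/\psi\pi$, $\psi'\pi$,
$\eta_c\rho$ and $h_c\pi$ are open too. Eliminating them from the
standing-wave equations adds a real symmetric term to the open-charm
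interaction and no absorptive term. We assume that this real term is included
in $U$, so that its nonlocality and energy dependence are neglected. The
hidden-charm widths themselves are left free.

\subsection{The bound on the $K$ matrix}

Let $A(k)=K_{SS}/k$, where $K_{SS}$ is the elastic $S$-wave element. Without
other open channels $1/A=k\cot\delta$. The threshold parameters are defined by
\begin{equation}\label{ere}
 1/A(k)=1/a_0+\tfrac12r_0k^2+O(k^4).
\end{equation}
Put $e=|o\ra\otimes|S\ra$ and $s_k=e\sin(kr)/k$. Then
\begin{equation}\label{LS}
 A(k)=-\la s_k,U(1+G_kU)^{-1}s_k\ra ,
\end{equation}
where $G_k$ is the standing-wave Green function for $U=0$. In the body-fixed
basis all four components of $e$ are positive, and Appendix A gives
\begin{equation}\label{G}
 G_k(r,r')=\frac14\int_{|r-r'|}^{r+r'}dt
 \begin{pmatrix}F_+&F_-\\F_-&F_+\end{pmatrix}\otimes{\cal D}(z),\qquad
 F_\pm=\cos kt\pm e^{-\kappa t},
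\end{equation}
with
\begin{equation}\label{D}
 {\cal D}(z)=\begin{pmatrix}z^2&(1-z^2)/\sqrt2\\
 (1-z^2)/\sqrt2&(1+z^2)/2\end{pmatrix},\qquad
 z=\frac{r^2+r'^2-t^2}{2rr'}\in[-1,1].
\end{equation}
Every entry of ${\cal D}$ is nonnegative. In Appendix B we prove that
\begin{equation}\label{key}
 |\cos kt\pm e^{-\kappa t}|\le1\pm e^{-\kappa_0t}+t\,d
 \qquad\text{for all }t\ge0 .
\end{equation}
Replacing both $F_\pm$ by $t$ in Eq.~(\ref{G}) gives $rr'ee^T$. Therefore,
entry by entry,
\begin{equation}\label{dom}
 |G_k(r,r')|\le G_0(r,r')+d\,s_0(r)s_0(r')^T .
\end{equation}

By (A), the matrix $W=(-U)^{1/2}$ is diagonal and nonnegative. Define the
compact symmetric operator $B_k=WG_kW$ and the vector $b_k=Ws_k$, so that
\begin{equation}\label{BS}
 A(k)=\la b_k,(1-B_k)^{-1}b_k\ra .
\end{equation}
By the Birman--Schwinger principle \cite{RS}, $H\ge0$ implies
$0\le B_0\le1$. If $B_0v=v$, then $G_0Wv$ is a bounded zero-energy solution,
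which (N) forbids. Thus $\|B_0\|<1$ and $0<a_0<\infty$.

Now put $C=B_0+d\,b_0b_0^T\ge0$ and $\beta=(1-B_0)^{-1/2}b_0$. Then
$\|\beta\|^2=a_0$ and
\[
 1-C=(1-B_0)^{1/2}\,(1-d\,\beta\beta^T)\,(1-B_0)^{1/2}.
\]
For $a_0d<1$ it follows that $\|C\|<1$ and
$\la b_0,(1-C)^{-1}b_0\ra=a_0/(1-a_0d)$.

By Eq.~(\ref{dom}), the kernel of $B_k$ is bounded in modulus by that of $C$.
Hence $\|B_k\|<1$, so the $K$ matrix is finite and $A(k)>0$. Since also
$|b_k|\le b_0$, each term of the Born series obeys
$|\la b_k,B_k^nb_k\ra|\le\la b_0,C^nb_0\ra$. Summing over $n$ gives our first
result. {\it Under (N) and (A), for forces of any range,}
\begin{equation}\label{res1}
 \frac1{A(k)}\ \ge\ \frac1{a_0}-\kappa_0+\sqrt{\kappa_0^2-k^2}
\end{equation}
{\it at every $k\le\kappa_0$ for which the right side is positive, and the
$K$ matrix has no pole there.}

The proof also covers a nonlocal interaction $-U=WW^T$ in which $W$ has
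nonnegative entries. Attractive spin-symmetric contact terms with Gaussian
regulators are an example.

\subsection{The $D\bar D^*$ width}

Suppose that the $K$ matrix has a simple pole at $E_R\in(0,\Delta)$. This
energy is the Breit--Wigner or Flatt\'e mass. The partial widths are defined by
\begin{equation}
 K_{\ell\ell}\simeq\frac{\Gamma_\ell/2}{E_R-E},\qquad
 \Gamma(D\bar D^*)=\Gamma_S+\Gamma_D .
\end{equation}
By the result above, $a_0(\kappa_0-\kappa_R)\ge1$. Equivalently,
$a_0\kappa_0>1$ and
\begin{equation}\label{Emin}
 E_R\ \ge\ E_{\min}=\frac1{2\mu a_0}\Big(2\kappa_0-\frac1{a_0}\Big).
\end{equation}
Define the background by
$A(k)=(\mu\Gamma_S/k_R)/(k_R^2-k^2)+A_{\rm bg}(k)$. Setting $k=0$ and using
$k_R^2=(\kappa_0-\kappa_R)(\kappa_0+\kappa_R)$, we find for any range
\begin{equation}\label{res2}
 \Gamma_S+2E_Rk_RA_{\rm bg}(0)\ \ge\
 2\sqrt{E_R}\,\big(\sqrt\Delta+\sqrt{\Delta-E_R}\big).
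\end{equation}
The background vanishes for a Flatt\'e amplitude.

For short-range forces the background can be removed from the bound. Let
$U=0$ for $r>R$, let $E_R$ be the lowest pole, and suppose that $\rho=\sqrt2R$
satisfies
\begin{equation}\label{range}
 k_R\rho<\pi/2,\qquad \cos k_R\rho>e^{-\kappa_R\rho}.
\end{equation}
The same inequalities then hold at every $k\le k_R$.

We first show that $G_k$ has positive entries for these $k$ and
$0<r,r'\le R$. Consider
\[
 \phi(t)=\frac{F_-}{t}=\int_0^\kappa e^{-qt}dq-\int_0^k\sin(qt)\,dq,
 \qquad 0<t\le2R .
\]
Here $kt<\pi/\sqrt2$. The first integral is convex and decreasing in $t$. The
second is concave, and it is increasing because $\tan(y/2)\le y$ on
$[0,\pi/\sqrt2]$. So $\phi$ is convex and decreasing in $t$, and hence convex
in $t^2=r^2+r'^2-2rr'z$. Since ${\cal D}$ is even, we may pair $z$ with $-z$
and obtain
\[
 \int dt\,F_-{\cal D}=rr'\!\int_{-1}^1dz\,\phi\,{\cal D}
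 \ \ge\ rr'\phi\big(\sqrt{r^2+r'^2}\big)\!\int_{-1}^1dz\,{\cal D}
 \ \ge\ rr'\phi(\rho)\!\int_{-1}^1dz\,{\cal D}.
\]
All entries on the right are positive by Eq.~(\ref{range}). As $F_+>F_-$, the
claim follows.

By the Perron--Frobenius theorem \cite{RS}, the largest eigenvalue $\lambda$
of $B_k$ is simple, and its normalized eigenvector $v$ is nonnegative. It
starts below 1 and reaches 1 for the first time at some $k_1\le k_R$. Put
$f=Wv\ge0$ and
\[
 c_\ell=\int dr\,r\,j_\ell(kr)\,f_{o\ell}(r),\qquad \ell=0,2,
\]
where $f_{o\ell}$ is the open-channel component in wave $\ell$. The singular
part of $K_{\ell\ell}$ at $k_1$ is $kc_\ell^2/(1-\lambda)$. Since $k_1R<\pi$,
we have $c_0>0$. So $k_1$ is a pole, and $k_1=k_R$. At this point
\begin{equation}\label{resid}
 \Gamma(D\bar D^*)=\frac{k_R}{\mu}\,\frac{c_0^2+c_2^2}{\lambda'},\qquad
 \lambda'\equiv\frac{\partial\lambda}{\partial k^2}
 =\Big\la f,\frac{\partial G_k}{\partial k^2}f\Big\ra>0 .
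\end{equation}

For $t\le2R$ we have $\phi(t/2)>0$, and therefore
$\sin(kt)/(kt)\ge\cos^2(kt/2)\ge e^{-\kappa t}$. It follows that
\[
 \frac{\partial F_\pm}{\partial k^2}
 =-\frac{t\sin kt}{2k}\pm\frac{te^{-\kappa t}}{2\kappa}
 \ \le\ \frac1{2\kappa}\,\frac{\sin kt}{k}.
\]
If both $F_\pm$ are replaced by $\sin(kt)/k$, the expectation value of
Eq.~(\ref{G}) in $f$ is $c_0^2+c_2^2$ (Appendix A). Since $f$ and ${\cal D}$
are nonnegative, $\lambda'\le(c_0^2+c_2^2)/(2\kappa_R)$. This gives our second
result. {\it Under (N), (A) and Eq.~(\ref{range}), the lowest $K$-matrix pole
has}
\begin{equation}\label{res3}
 \Gamma(D\bar D^*)\ \ge\ \frac{2k_R\kappa_R}{\mu}=4\sqrt{E_R(\Delta-E_R)} .
\end{equation}

\subsection{Saturation of the bounds}

Take $U_0=U_T=0$ and $U_1=-g\,\delta(r-b)$, understood as a limit of thin
wells. Equation (\ref{BS}) gives
\[
 \frac1{A(k)}=\frac{k^2}{\sin^2kb}\left[\frac2g-\frac{\sin2kb}{2k}
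 -\frac{1-e^{-2\kappa b}}{2\kappa}\right].
\]
Let $b\to0$ and adjust $g$ to keep any chosen $a_0>0$ fixed. The $S$-wave
eigenvalue of $B_0$ is below 1 because $a_0>0$. The $D$-wave eigenvalue is at
most $gb/5\to1/5$. Thus (N) holds, as do (A) and (B).

In the limit $1/A=1/a_0-\kappa_0+\kappa$, which is a two-channel zero-range
amplitude \cite{Cohen}. It gives equality in Eq.~(\ref{res1}). For
$a_0\kappa_0>1$ it also gives equality in Eqs.~(\ref{Emin}), (\ref{res2}) and
(\ref{res3}). None of these bounds can therefore be improved.

\section{The effective range of a molecular state with a strong tensor force}

Expanding Eq.~(\ref{res1}) in $k^2$ gives $r_0\ge-1/\kappa_0$ under (N) and
(A). A dominant tensor force violates (A), because $S_{12}$ has eigenvalues of
both signs. We now prove the same bound under (N) and (B).

\subsection{The zero-energy solution}

Use the basis $|\pm\ra\otimes|S,D\ra$, and choose the sign of $|D\ra$ so that
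the $S$--$D$ coupling is $-\sqrt8|U_T|P_+$. The threshold splitting couples
$|+\ra$ to $|-\ra$ with coefficient $-\kappa_0^2/2$. All off-diagonal entries
of $H$ are then nonpositive. By the Trotter formula $e^{-\tau H}$ preserves
positivity. Since $H\ge0$, so does $(H+\epsilon)^{-1}$ for $\epsilon>0$.

The zero-energy solution is
\[
 \chi=s_0+\lim_{\epsilon\to0}(H+\epsilon)^{-1}(-Us_0).
\]
The limit exists because (N) makes the Fredholm operator $1+G_0U$ invertible
on bounded functions. By (B), $-Us_0$ has nonnegative components, and hence so
has $\chi$. Moreover $a_0=-\la s_0,Us_0\ra+\la Us_0,H^{-1}Us_0\ra>0$.

Let $u$ and $w$ be the two-component $S$- and $D$-wave parts of $\chi/a_0$.
The $S$-wave components of the source $-U\chi/a_0$ are
\begin{equation}\label{src}
 f_+=-U_1u_++\sqrt8|U_T|w_+\ge0,\qquad f_-=-U_0u_-\ge0 .
\end{equation}
The combinations $f_{o,c}=(f_+\pm f_-)/\sqrt2$ therefore satisfy
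\begin{equation}\label{fc}
 |f_c|\le f_o,\qquad \int rf_o\,dr=1,
\end{equation}
where the normalization is Eq.~(\ref{LS}) at $k=0$.

Differentiate Eq.~(\ref{LS}) with respect to $k^2$ at $k=0$. The derivative of
$s_k$ is $-er^3/6$. The derivative of $G_k$ is $-(r_<r_>^2/2+r_<^3/6)$ in the
open $S$ wave and $G_0^2$ in the other three channels. This yields Bethe's
formula \cite{Bethe} in the form
\begin{equation}\label{bethe}
 \frac{r_0}2=I-\|u_c\|^2-\|w\|^2,
\end{equation}
with
\[
 I=\frac1{3a_0}\int r^3f_o\,dr+\iint f_o(r)f_o(r')
 \Big(\frac{r_<r_>^2}2+\frac{r_<^3}6\Big)dr\,dr' .
\]

\subsection{The $S$ waves}

The closed wave obeys $(-\partial_r^2+\kappa_0^2)u_c=f_c$. By
Eq.~(\ref{fc}), $|\int f_c\sin qr\,dr|\le q$. The sine transform then gives
\begin{equation}\label{uc}
 \|u_c\|^2\le\frac2\pi\int_0^\infty\frac{q^2\,dq}{(q^2+\kappa_0^2)^2}
 =\frac1{2\kappa_0}.
\end{equation}

The open wave is $u_o=r/a_0+p$, where $p(r)=\int r_<f_o(r')\,dr'$. Define
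\begin{align*}
 J&=\int r^2\Big(\frac r{a_0}+2p\Big)f_o\,dr\\
  &=\frac1{a_0}\int r^3f_o\,dr
  +\iint f_o(r)f_o(r')\,(r_<r_>^2+r_<^3)\,dr\,dr'>0 .
\end{align*}
Comparing the kernels shows that $I\ge J/3$.

The closed $S$-wave Green function lies between 0 and $r_<$, so $|u_c|\le p$.
Hence $u_+\le(r/a_0+2p)/\sqrt2$. Together with $f_+\le\sqrt2f_o$ this gives
\begin{equation}\label{uf}
 \int r^2u_+f_+\,dr\le J .
\end{equation}

\subsection{The $D$ waves}

The $D$-wave equation is
\[
 \Big(h+\frac6{r^2}\Big)w=\sqrt8|U_T|P_+u,\qquad
 h=-\partial_r^2+\kappa_0^2P_c+(U_1-2U_T)P_++U_0P_- .
\]
Multiply it by $r^2w$ and integrate. There are no boundary terms, because
$w=O(r^{-2})$ at infinity. Using $-\int r^2w\cdot w''=\|(rw)'\|^2-\|w\|^2$ and
Eqs.~(\ref{src}) and (\ref{uf}), we get
\begin{equation}\label{wid}
 \la rw,h\,rw\ra+5\|w\|^2=\sqrt8\int r^2|U_T|u_+w_+\,dr\le J .
\end{equation}

To bound the first term, return to the phases of Eq.~(\ref{H}) and consider
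the unit vector $n=(\sqrt8|S\ra-|D\ra)/3$. It has $\la n,S_{12}n\ra=-2$ and
$\la n,\Pi_Dn\ra=1/9$. Applying $H\ge0$ to the trial function $rw\otimes n$
gives
\[
 \la rw,h\,rw\ra+\tfrac23\|w\|^2\ge0 .
\]
With Eq.~(\ref{wid}) this implies $\|w\|^2\le3J/13$.

We insert the three estimates into Eq.~(\ref{bethe}) and use
$\frac13-\frac3{13}=\frac4{39}$. This gives our third result. {\it Under (N)
and (B), for any range and any tensor strength,}
\begin{equation}\label{res4}
 r_0\ \ge\ -\frac1{\kappa_0}+\frac{8J}{39}\ >\ -\frac1{\sqrt{2\mu\Delta}} .
\end{equation}
The example of Sec.~II\,D shows that the constant is optimal. The zero-range
term (\ref{baru}) with $g_c=g_o$ is thus the exact infimum of $r_0$ in both
classes (A) and (B).

\section{Numerical results}

The numbers below are direct evaluations of the closed formulas, and we make
no fit. Charge-averaged meson masses give a $D\bar D^*$ threshold of
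3875.8 MeV, $\Delta=141.3$ MeV and $\mu=967.7$ MeV. Hence $\kappa_0=523$ MeV
and
\begin{equation}\label{num}
 r_0\ge-0.38\ {\rm fm}.
\end{equation}

\begin{table}[h]
\caption{Lower bounds on the $D\bar D^*$ width for a $K$-matrix pole of mass
$M$. The last column is the largest range allowed by Eq.~(\ref{range}). It
restricts only Eq.~(\ref{res3}).}\label{t1}
\begin{ruledtabular}
\begin{tabular}{cccc}
$M$ (MeV)&Eq.~(\ref{res2}), $A_{\rm bg}=0$ (MeV)&Eq.~(\ref{res3}) (MeV)
&$R$ (fm)\\\hline
3887&155&152&1.48\\
3899&219&209&1.01\\
3910&260&242&0.81
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{t1} lists the bounds on the width. At the mass used in
Ref.~\cite{Ke}, they exceed the width found there by a factor of more than
3000. They are also over four times the total width of 46 MeV first reported
by BESIII. For forces of longer range, Eq.~(\ref{res2}) admits a negligible
width at 3899 MeV only if $A_{\rm bg}(0)$ is at least about 4.4 fm. The
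mismatch with experiment thus runs opposite to the one suggested by
Ref.~\cite{Ke}: the observed structure is too narrow for a resonance generated
by attraction.

\begin{table}[h]
\caption{Published resonant amplitudes. $E_{\min}$ is the bound (\ref{Emin})
at the central value of $a_0$. The last column is the zero of the two-term
expansion (\ref{ere}). For the last two rows it is only an estimate of
$E_R$.}\label{t2}
\begin{ruledtabular}
\begin{tabular}{lcccc}
amplitude&$a_0$ (fm)&$r_0$ (fm)&$E_{\min}$ (MeV)&$E_R$ (MeV)\\\hline
BESIII Flatt\'e fit \cite{BES17}&$1.03$&$-1.53$&85&26\\
dispersive fit \cite{CDG23}&$1.11\pm0.16$&$-1.88\pm0.36$&80&19\\
fit with lattice data \cite{CDG26}&$0.89\pm0.13$&$-1.34\pm0.17$&94&34
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{t2} tests three published amplitudes. For Refs.~\cite{CDG23,CDG26}
we take the real parts of $a_0$ and $r_0$, whose imaginary parts are below
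5\%. Their effective ranges violate Eq.~(\ref{num}) by 4.2 and 5.7 times the
quoted statistical errors.

The first row follows from the central values $M=3901.5$ MeV and
$g_2'=27.1\times0.075$ GeV$^2$ of Ref.~\cite{BES17}. Near threshold that
amplitude has $A(k)=(2\mu g_2'/M^2)/(k_R^2-k^2)$. Its $D\bar D^*$ width is
60 MeV, whereas Eq.~(\ref{res2}) requires at least 229 MeV. Its systematic
errors are large, 38 MeV on the mass and about one third on the coupling.

\section{Discussion and conclusion}

We have bounded the $K$ matrix, the $D\bar D^*$ width and the effective range
of an attractive $D^{(*)}\bar D^{*}$ system to all orders in the interaction,
and shown that each bound is sharp. Within this class, the closed channel and
the tensor force together can lower $r_0$ only to $-0.38$ fm. A more negative
value cannot be attributed to them, whatever the shapes and strengths of the
potentials.

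The bounds are exact for the Hamiltonian (\ref{H}). Their application to
$Z_c(3900)$ has four limitations.

First, attraction is essential. A well behind a high central barrier gives an
arbitrarily narrow resonance. Repulsive cores are not covered, and general
nonlocal forces can also give a negative $r_0$ \cite{Meng}. For tensor forces
outside class (A) we have proved only the threshold bound (\ref{res4}).

Second, spin symmetry is broken only through $\Delta$. We neglect, for
example, the 4\% difference between the two reduced masses. As a guide to the
breaking that would be needed, Eq.~(\ref{baru}) reaches $-1.34$ fm only for
$g_c^2/g_o^2\approx3.6$, while Eq.~(\ref{fc}) limits this ratio to 1.

Third, the force is static. Class (B) admits a tensor force of the kind
produced by static pion exchange. It does not include the effects of a nearly
on-shell pion, or the weak repulsive central tail that the pion gives in one
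spin channel. It also omits any rapid energy dependence induced by the
hidden-charm channels, whose coupling is strong in the lattice study of
Ref.~\cite{HAL}. We do not predict the hidden-charm widths.

Fourth, the parameters in Table \ref{t2} depend on the form of the fitted
amplitude, and the statistical errors do not reflect this. A virtual state
\cite{Alba,He} needs no $K$-matrix pole and can satisfy all our bounds.

We conclude that $Z_c(3900)$ cannot both have the resonant amplitude of
Refs.~\cite{CDG23,CDG26} and be a molecule of class (A) or (B) with no lighter
state. If that amplitude is confirmed, it requires a compact component, a
repulsive force, or another of the effects listed above. If attraction alone
is responsible, future determinations must find $r_0\ge-0.38$ fm.

\appendix

\section{The Green function}

Project $e^{ikt}/(4\pi t)$, with $t=|{\bf r}-{\bf r}'|$, on angular momentum
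$\ell$. Since $t\,dt=-rr'dz$, the outgoing radial Green function is
\begin{equation}
 \frac{rr'}2\int_{-1}^1dz\,P_\ell(z)\frac{e^{ikt}}t
 =\frac12\int_{|r-r'|}^{r+r'}dt\,P_\ell(z)\,e^{ikt},
\end{equation}
where $P_\ell$ is a Legendre polynomial. Its real part is the standing-wave
function, and its imaginary part is $k\,rr'j_\ell(kr)j_\ell(kr')$. The closed
channel follows from $k\to i\kappa$. Hence
\begin{equation}\label{GA}
 G_k=\frac12\int dt\,\big(P_o\cos kt+P_c\,e^{-\kappa t}\big)\otimes
 \big(\Pi_S+P_2(z)\Pi_D\big).
\end{equation}
In the body-fixed basis
\[
 P_{o,c}=\frac12\begin{pmatrix}1&\pm1\\ \pm1&1\end{pmatrix},\qquad
 \Pi_S=\frac13\begin{pmatrix}1&\sqrt2\\ \sqrt2&2\end{pmatrix},\qquad
 \Pi_D=1-\Pi_S .
\]
With $P_2=(3z^2-1)/2$ these give Eqs.~(\ref{G}) and (\ref{D}).

Setting both $F_\pm$ equal to one function $F$ turns the first bracket of
Eq.~(\ref{GA}) into $FP_o$. For $F=\sin(kt)/k$ the kernel becomes
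\[
 rr'P_o\otimes\big[j_0(kr)j_0(kr')\Pi_S+j_2(kr)j_2(kr')\Pi_D\big].
\]
Its limit $k\to0$, which corresponds to $F=t$, is $rr'ee^T$.

\section{The kernel inequality}

Put $s=\kappa t$, $x=\kappa_0t$, $y=kt$ and $\eta=x-s=t\,d$. Then
\[
 y\le x,\qquad y^2=\eta(\eta+2s),\qquad 0\le e^{-s}-e^{-x}\le\eta .
\]
The last relation gives both $|\cos y+e^{-s}|\le1+e^{-x}+\eta$ and
$\cos y-e^{-s}\le1-e^{-x}$. To prove Eq.~(\ref{key}) it remains to show that
\begin{equation}\label{left}
 e^{-s}+e^{-x}\le1+\cos y+\eta .
\end{equation}

Suppose first that $y\le2$. The function $\theta+\ln\cos\theta$ is concave,
vanishes at $\theta=0$ and is positive at $\theta=1$. Hence
$\cos(y/2)\ge e^{-y/2}$, and
\[
 e^{-s}+e^{-x}\le2e^{-y}+\eta\le2\cos^2(y/2)+\eta ,
\]
which is Eq.~(\ref{left}).

Suppose next that $y>2$. If $\eta<2e^{-s}$, then
\[
 y^2<4e^{-s}(e^{-s}+s)\le4e^{-s}(1+s)\le4,
\]
a contradiction. So $\eta\ge2e^{-s}\ge e^{-s}+e^{-x}$, and Eq.~(\ref{left})
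holds again.

\end{document}
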